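# Tangent Simulation Semantics for Markov Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper characterises the may and must testing preorders of finite Markov automata, divergence included, as simulations that match delays to first order in the elapsed time. Exact matching of delays is incomplete, whatever uniformisation rate is used. The may preorder yields the coarsest precongruence respecting upper bounds on time-bounded reachability; without divergence it is the converse of the must preorder.

*Key words and phrases:* Markov automata, time-outs, may and must testing, simulation, full abstraction, time-bounded reachability.

## 1. Motivation

Two problems motivate this paper, one about testing and one about compositional verification. Both are solved by treating random delays as time-outs.

### 1.1. Testing processes with random delays

De Nicola & Hennessy [DH84] compare processes by the tests they may or must pass. Wang & Larsen [WL92] extended this to processes with both nondeterministic and probabilistic choice, and asked for characterisations that do not quantify over tests. In discrete time this problem has been solved. Simulations were linked to testing in [JW02] and to the trace distribution precongruence in [LSV07]. Deng, van Glabbeek, Hennessy & Morgan [DGHM08, DGHM09] showed that on finite-state processes may testing is a simulation preorder and must testing a failure simulation preorder.

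*Markov automata* [EHZ10] add exponentially distributed delays to this model. They also subsume interactive Markov chains [He02]. Deng & Hennessy [DeH13] proved that their weak bisimilarity coincides with reduction barbed congruence, a relation that observes branching structure by definition. The Markovian testing theory of [BC00] deals with experiments in which no nondeterminism is left to resolve. To my knowledge, the problem of Wang & Larsen has remained open for Markov automata, for may as well as must testing. Theorem 5.1 solves it for all finite Markov automata.

### 1.2. Deadlines in context

A central quantity of a Markov automaton is the probability of reaching some event before a deadline. When can a component be replaced by another without raising this probability in any context? Trace semantics, studied for interactive Markov chains in [WBM06], compares components in isolation, and Example 3.2 shows that this is not enough. In [BHKKR12, HKK13] one such probability is bounded over all environments of one component. Corollary 7.2 gives the exact condition for replacing one component by another.

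### 1.3. Delays as time-outs

The key idea comes from van Glabbeek [vG21]. A time-out fires only while a system idles. A test that offers a set $X$ of actions next to a time-out therefore turns the refusal of $X$ into a possible success. So may testing acquires the power of refusal testing [Ph87]. Moreover, two time-outs never coincide, so a process that has just timed out still faces the same offer $X$.

A delay in a Markov automaton is a time-out in this sense, and I use the same tests. What is new is that the time-out has a mean duration $h$, which the tester can choose. Letting $h$ tend to $0$ reveals the refusals of a process at order zero, and its rate of change under the offer $X$ at order one. The main theorem says that there is nothing more to observe.

Three further ingredients are borrowed. Relations between states and subdistributions come from the discrete-time work above. The splitting argument of Lemma 5.5 is in the style of Strassen [St65]. The tangency condition is modelled on Nagumo's criterion for invariant sets; see [Au91].

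## 2. Markov automata and their tests

Let $A$ be a countably infinite set of visible actions, and $\tau\notin A$. For a finite set $Y$, let $\mathrm{Meas}(Y)$ be the set of *measures* on $Y$, that is, nonnegative vectors indexed by $Y$. For any real vector $\Theta$, write $|\Theta|$ for the sum of its entries and $\langle\Theta,f\rangle$ for $\sum_y\Theta(y)f(y)$. A *distribution* is a measure with $|\Theta|=1$. Elements are identified with point distributions, and measures on a subset with their extensions by zero. Sets of vectors are added and scaled elementwise.

**Definition 2.1.** A *Markov automaton* has a finite set $S$ of states, a finite set of transitions $s\xrightarrow{\alpha}\Delta$ with $\alpha\in A\cup\{\tau\}$ and $\Delta$ a distribution on $S$, and *rates* $\rho_s\in\mathrm{Meas}(S)$ for each $s\in S$. A *process* is a distribution on the states of a Markov automaton. A *test* is a process in whose automaton some states are marked *successful*.

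The state $\alpha.\Delta$ has the single transition $\xrightarrow{\alpha}\Delta$, and $(\lambda).\Delta$ has rates $\lambda\Delta$. The choice $\square$ collects the transitions and adds the rates of its arguments. The state $\mathbf 0$ does nothing, and $a$ abbreviates $a.\mathbf 0$. The state $\omega$ is successful, and $\Omega$ has only a $\tau$-loop.

The parallel composition $\|_B$ synchronises the actions in $B\subseteq A$, taking the product of the two targets. It interleaves all other actions and all rates. The abstraction $\tau_I$ renames the actions in $I$ into $\tau$.

The *experiment* of a process $\Delta$ with a test $T$ is $\tau_A(\Delta\,\|_A\,T)$. If its current state has $\tau$-transitions, a scheduler picks one at once. Otherwise the state, with rates $\rho$, waits for an exponentially distributed time of rate $|\rho|$ and jumps according to $\rho/|\rho|$; if $\rho=0$ it waits forever. Schedulers may randomise and depend measurably on the timed history. A run *succeeds* if the test visits a successful state. Let $\max(\Delta,T)$ and $\min(\Delta,T)$ be the supremum and infimum of the probability of success.

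**Definition 2.2.** Write $\Delta\sqsubseteq_{\rm may}\Theta$ if $\max(\Delta,T)\le\max(\Theta,T)$ for all tests $T$. Write $\Delta\sqsubseteq_{\rm must}\Theta$ if $\min(\Delta,T)\le\min(\Theta,T)$ for all tests $T$.

Three standard facts will be used.

- **(F1)** The values $\max$ and $\min$ are the extremal reachability probabilities in the finite Markov decision process obtained by forgetting waiting times. They are the limits, as $n\to\infty$, of the extremal probabilities of success within $n$ steps [BK08, §10.6].
- **(F2)** In a finite probabilistic transition system, consider schedulers that follow $\tau$-transitions from a given state and may stop at any point. The subdistributions of the stopping state that they achieve form a polytope [DGHM09].
- **(F3)** If $\beta$ is bilinear, $K$ is compact and convex, and $L$ is convex, all nonempty and in finite dimension, then $\max_{x\in K}\inf_{y\in L}\beta(x,y)=\inf_{y\in L}\max_{x\in K}\beta(x,y)$ [Si58].

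## 3. Known relations fail to capture testing

The discrete-time simulation for may testing becomes unsound, even on processes without delays.

**Example 3.1.** The process $a\,\square\,c$ simulates $a$. But $a$ passes the test $c\,\square\,(1).\omega$ with probability $1$, and $a\,\square\,c$ with probability $0$.

The bisimulations of [EHZ10, DeH13] answer a delay with a delay of the same total rate. For a testing preorder this asks too much, whereas comparing timed traces asks too little.

**Example 3.2.** Let $z$ have only an $a$-loop, and take
$$p_0=(2).p_1,\qquad p_1=(1).z,\qquad q_0=(1).q_1,\qquad q_1=(2).z .$$
The time until $a$ is offered has the same distribution for $p_0$ and $q_0$. Yet $q_0\not\sqsubseteq_{\rm may}p_0$. Intuitively, the scheduler sees the intermediate state, and $q_1$ is a sharper warning that $a$ is imminent than $p_1$ is. On the other hand $p_0\sqsubseteq_{\rm may}q_0$, although their total rates differ. Both claims are proved in Example 7.4.

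The next section defines a simulation that handles both examples. Section 5 proves it sound and complete. Sections 6 and 7 draw the consequences for compositional reasoning.

## 4. Tangent simulation semantics

From now on a single automaton, with state set $S$, contains the processes being compared. For $X\subseteq A$, let $E_X$ be the set of transitions with a label in $X$. Let $S_X$ be the set of states without a transition labelled in $X\cup\{\tau\}$. These are the states that idle when $X$ is offered.

### What happens in zero time

A *move* is a state or a visible transition. Its *target* is given by $\mathrm{tg}(s)=s$ and $\mathrm{tg}(s\xrightarrow{a}\Delta)=\Delta$, extended linearly to measures on moves. Two moves are *similar* if both are states, or both are transitions with the same label.

A *resolution* of a state follows $\tau$-transitions under a scheduler. It may end at any point, with as its final move either the current state or a visible transition leaving that state. Its *outcome* gives for each move the probability of ending with it. Any missing mass is the probability of divergence.

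**Definition 4.1.** The *menus* are the sets of moves $Z_X=S\cup E_X$ and $W_X=S_X\cup E_X$, for $X\subseteq A$. For a menu $N$, let $\mathrm{Out}_N(s)$ be the set of outcomes of $s$ supported on $N$, and $\mathrm{Out}_N(\Theta)=\sum_s\Theta(s)\,\mathrm{Out}_N(s)$.

The menu $Z_X$ describes a test that offers $X$ and can also do a $\tau$. The menu $W_X$ describes a test that offers $X$ and waits for its time-out. Note that $Z_\emptyset=S$.

Each $\mathrm{Out}_N(s)$ is nonempty, since every state lies in $S_X$ or has a transition labelled in $X\cup\{\tau\}$. It is a polytope by (F2), applied after adding an absorbing state for each move. As resolutions can be concatenated,
$$\Theta'\in\mathrm{Out}_S(\Theta)\quad\Longrightarrow\quad\mathrm{Out}_N(\Theta')\subseteq\mathrm{Out}_N(\Theta).\tag{1}$$

### What happens while time passes

**Definition 4.2.** The *velocities* of $q\in S_X$ and of $\Theta\in\mathrm{Meas}(S_X)$ under $X$ are
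$$\mathrm{Vel}_X(q)=\{\Psi-|\rho_q|\,q \mid \Psi\in\mathrm{Out}_{W_X}(\rho_q)\},\qquad \mathrm{Vel}_X(\Theta)=\sum_q\Theta(q)\,\mathrm{Vel}_X(q).$$

Mass leaves $q$ at rate $|\rho_q|$ and is resolved against the *same* offer $X$. This is the quantitative form of the time-out rules of [vG21]. Every velocity $U$ satisfies $|U|\le0$.

### Simulations

Fix a sign $\sigma$, with $\sigma=+1$ for may testing and $\sigma=-1$ for must testing.

**Definition 4.3.** Let $R\subseteq S\times\mathrm{Meas}(S)$. For measures $\Phi,\Psi$ on moves, write $\Phi\,\overline R\,\Psi$ if
$$\Psi=\Psi_*+\sum_{\Phi(m)>0}\Phi(m)\,\Psi_m ,$$
where each $\Psi_m$ *matches* $m$, and the *surplus* $\Psi_*$ is a measure that must be zero if $\sigma=-1$. A measure $\Psi_m$ matches $m$ if it is supported on moves similar to $m$ and

- $m\,R\,\Psi_m$, if $m$ is a state;
- $\mathrm{tg}(m)\le_R\mathrm{tg}(\Psi_m)$, if $m$ is a transition.

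Here, for $\Delta,\Theta\in\mathrm{Meas}(S)$, the notation $\Delta\le_R\Theta$ means that $\sigma|\Delta|\le\sigma|\Theta|$ and that $\Delta\,\overline R\,\Theta'$ for some $\Theta'\in\mathrm{Out}_S(\Theta)$.

This is not circular, as the last use of $\overline R$ involves states only.

**Definition 4.4.** A *tangent $\sigma$-simulation* is a closed relation $R\subseteq S\times\mathrm{Meas}(S)$ such that $s\,R\,\Theta$ implies the following.

- **(S1)** $\sigma\le\sigma|\Theta|$.
- **(S2)** For each menu $N$ and each $\Phi\in\mathrm{Out}_N(s)$ there is a $\Psi\in\mathrm{Out}_N(\Theta)$ with $\Phi\,\overline R\,\Psi$.
- **(S3)** If $s\in S_X$ and $\Theta\in\mathrm{Meas}(S_X)$, then for each $U\in\mathrm{Vel}_X(s)$ there is a $U'\in\mathrm{Vel}_X(\Theta)$ such that $(U,U')$ is *tangent* to $\overline R$ at $(s,\Theta)$. That is, there are positive $h_n\to0$ and $\Phi_n,\Psi_n\in\mathrm{Meas}(W_X)$ with
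$$\Phi_n\,\overline R\,\Psi_n,\qquad\frac{\Phi_n-s}{h_n}\to U,\qquad\frac{\Psi_n-\Theta}{h_n}\to U'.$$

Clause (S2) covers actions, refusals and divergence. Clause (S3) lets the measure related to $s$ drift while $s$ waits, provided it stays within $R$ to first order.

## 5. Full abstraction w.r.t. may and must testing

**Theorem 5.1.** *Let $\Delta$ and $\Theta$ be processes.*

1. *$\Delta\sqsubseteq_{\rm may}\Theta$ iff $\Delta\le_R\Theta$ for some tangent $(+1)$-simulation $R$.*
2. *$\Theta\sqsubseteq_{\rm must}\Delta$ iff $\Delta\le_R\Theta$ for some tangent $(-1)$-simulation $R$.*

Both parts are proved at once. The *value* of a test $T$ is the function $v_T$ on $S$ given by
$$v_T(s)=\max(s,T)\ \text{ if }\sigma=+1,\qquad v_T(s)=-\min(s,T)\ \text{ if }\sigma=-1 .$$
In either case the scheduler maximises a payoff that is $\sigma$ on success and $0$ otherwise. It sees the initial state, so the optimal payoff is linear in the initial distributions of process and test. Hence the set $V$ of all values is convex. It contains the constants $0$ and $\sigma$.

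For measures on $S$, write $\Delta\preceq\Theta$ if $\langle\Delta,f\rangle\le\langle\Theta,f\rangle$ for all $f\in V$. On processes, $\preceq$ is $\sqsubseteq_{\rm may}$ if $\sigma=+1$, and the converse of $\sqsubseteq_{\rm must}$ if $\sigma=-1$. So the theorem follows from Propositions 5.4 and 5.6 below.

### The value of a test

For functions $g$ on a menu $N$ and $w$ on $W_X$, put
$$O_Ng(s)=\max_{\Psi\in\mathrm{Out}_N(s)}\langle\Psi,g\rangle,\qquad D_Xw(q)=\max_{U\in\mathrm{Vel}_X(q)}\langle U,w\rangle .$$
Then $\langle\Theta,O_Ng\rangle$ and $\langle\Theta,D_Xw\rangle$ are the corresponding maxima over $\mathrm{Out}_N(\Theta)$ and $\mathrm{Vel}_X(\Theta)$. The next two lemmas are proved in the appendix.

**Lemma 5.2.** *Let $t$ be a test state that is not successful, and $X$ the set of visible labels of its transitions. For $e\in E_X$ with label $a$, put $g(e)=\max\{\langle\mathrm{tg}(e),v_\Gamma\rangle\mid t\xrightarrow{a}\Gamma\}$.*

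*(a) Suppose $t$ has a $\tau$-transition. Put $g(q)=\max\{v_\Gamma(q)\mid t\xrightarrow{\tau}\Gamma\}$ for $q\in S$. Then $v_t=O_{Z_X}g$.*

*(b) Suppose $t$ has no $\tau$-transition and $|\rho_t|=1/h>0$. Put $g(q)=v_{h\rho_t}(q)$ for $q\in S_X$. Let $w$ agree with $v_t$ on $S_X$ and with $g$ on $E_X$. Then $v_t=O_{W_X}w$, and*
$$w(q)=g(q)+h\,D_Xw(q)\qquad\text{for all }q\in S_X.\tag{2}$$

For $\Theta\in\mathrm{Meas}(S_X)$ and $h>0$, let $K_h(\Theta)$ be the set of all $\Psi\in\mathrm{Meas}(W_X)$ such that
$$\Psi=\Theta+h\sum_{q\in S_X}\Psi(q)\,U_q\qquad\text{for some }U_q\in\mathrm{Vel}_X(q).\tag{3}$$
It describes what $\Theta$ can achieve against the offer $X$ with a time-out of mean $h$.

**Lemma 5.3.** *For each choice of the $U_q$, equation (3) has a solution in $\mathrm{Meas}(W_X)$. The set $K_h(\Theta)$ is compact and convex, and its elements have mass at most $|\Theta|$. If $w$ agrees with $g$ on $E_X$ and satisfies (2), then $\langle\Theta,w\rangle=\max_{\Psi\in K_h(\Theta)}\langle\Psi,g\rangle$.*

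### Soundness

**Proposition 5.4.** *If $R$ is a tangent $\sigma$-simulation and $\Delta\le_R\Theta$, then $\Delta\preceq\Theta$.*

*Proof.* Say that a function $f$ on $S$ *respects* $R$ if $\sigma f\ge0$, and $\langle\Delta',f\rangle\le\langle\Theta',f\rangle$ whenever $\Delta'\le_R\Theta'$. The constants $0$ and $\sigma$ respect $R$, and so do convex combinations of functions respecting $R$. Call a function $g$ on a menu $N$ *compatible* if $\sigma g\ge0$, and $g(m)\le\langle\Psi,g\rangle$ whenever $\Psi\in\mathrm{Meas}(N)$ matches $m\in N$.

*Claim 1: if $g$ is compatible, then $f=O_Ng$ respects $R$.*

Clearly $\sigma f\ge0$. For measures on $N$, the relation $\Phi\,\overline R\,\Psi$ implies $\langle\Phi,g\rangle\le\langle\Psi,g\rangle$, since surplus occurs only when $g\ge0$. By (S2), therefore, $s\,R\,\Theta'$ implies $f(s)\le\langle\Theta',f\rangle$. Now let $\Delta'\,\overline R\,\Theta''$ with $\Theta''\in\mathrm{Out}_S(\Theta')$. Then $\langle\Delta',f\rangle\le\langle\Theta'',f\rangle\le\langle\Theta',f\rangle$, the last step by (1).

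*Claim 2: let $g$ on $W_X$ be compatible, and let $w$ agree with $g$ on $E_X$ and satisfy (2) and $\sigma w\ge0$. Then $w$ is compatible.*

Only states need checking. Suppose the claim fails. Then for some $\varepsilon>0$ the number
$$c=\sup\{\,w(s)-\langle\Xi,w\rangle-\varepsilon|\Xi| \;\mid\; s\in S_X,\ \Xi\in\mathrm{Meas}(S_X),\ s\,R\,\Xi\,\}$$
is positive. The relation $R$ is closed. For $\sigma=-1$ we have $|\Xi|\le1$, and for $\sigma=+1$ the expression tends to $-\infty$ as $|\Xi|\to\infty$. So the supremum is attained, say at $(s,\Xi)$. Consider the linear function
$$L(\Phi,\Psi)=\langle\Phi,w\rangle-c|\Phi|-\langle\Psi,w\rangle-\varepsilon|\Psi| .$$
If $\Psi\in\mathrm{Meas}(W_X)$ matches $m\in W_X$, then $L(m,\Psi)\le0$. For states this is the definition of $c$, and for transitions it follows from the compatibility of $g$. Also $L(0,\Psi_*)\le0$ for any permitted surplus $\Psi_*$. Thus $L\le0$ on all $\overline R$-related measures on $W_X$, whereas $L(s,\Xi)=0$.

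Choose $U\in\mathrm{Vel}_X(s)$ with $\langle U,w\rangle=D_Xw(s)$, and take $U'\in\mathrm{Vel}_X(\Xi)$ from (S3). Tangency yields $L(U,U')\le0$. As $|U|\le0$ and $|U'|\le0$, this gives
$$D_Xw(s)=\langle U,w\rangle\le\langle U',w\rangle\le\langle\Xi,D_Xw\rangle .$$
Moreover $g(s)\le\langle\Xi,g\rangle$. By (2), $w(s)\le\langle\Xi,w\rangle$, contradicting $c>0$.

*Conclusion of the proof.* Let $T$ be a test. Adding a self-loop of rate $1$ to each of its states changes no success probability, so assume all states have nonzero rates. Let $T^n$ be the unfolding of $T$ to depth $n$, with no transitions or rates at that depth. Success under $T^n$ lies between success under $T$ within $n$ steps and success under $T$. Hence $v_{T^n}\to v_T$ by (F1). It suffices to show that $v_t$ respects $R$ for each state $t$ of $T^n$, by induction on the remaining depth.

If $t$ is successful or has depth $n$, then $v_t$ is the constant $\sigma$ or $0$. Otherwise take $g$ as in Lemma 5.2, and let $\Psi$ match $m$ within the relevant menu. Then $\mathrm{tg}(m)\le_R\mathrm{tg}(\Psi)$; for states this uses (S1). Now $g(m)=\langle\mathrm{tg}(m),v_\Gamma\rangle$ for some successor $\Gamma$ of $t$, and $g(m')\ge\langle\mathrm{tg}(m'),v_\Gamma\rangle$ for all $m'$ in the menu that are similar to $m$. By induction $v_\Gamma$ respects $R$, so
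$$g(m)\le\langle\mathrm{tg}(\Psi),v_\Gamma\rangle\le\langle\Psi,g\rangle .$$
Thus $g$ is compatible. Claim 1 finishes case (a) of Lemma 5.2, and Claims 2 and 1 finish case (b). ∎

### Completeness

Write $s\lhd\Theta$ for $s\preceq\Theta$. Given a menu $N$ and a family $F=(f_m)_{m\in N}$ of values, define
$$g_F(m')=\max\{\langle\mathrm{tg}(m'),f_m\rangle\mid m\in N\text{ similar to }m'\}\qquad(m'\in N).$$
Let $T_m$ be a test with value $f_m$, and let $a_e$ be the label of the transition $e$. For $N=Z_X$ and $N=W_X$, respectively, use the tests
$$T_F=\Big(\mathop{\square}_{q\in S}\tau.T_q\Big)\ \square\ \Big(\mathop{\square}_{e\in E_X}a_e.T_e\Big),\qquad T_{F,h}=(1/h).\Big(\mathop{\square}_{q\in S_X}\tau.T_q\Big)\ \square\ \Big(\mathop{\square}_{e\in E_X}a_e.T_e\Big).$$
In both cases the function $g$ of Lemma 5.2 is $g_F$; for $T_{F,h}$ this uses that states in $S_X$ have no $\tau$-transitions. So $T_F$ has value $O_{Z_X}g_F$, and $T_{F,h}$ has value $O_{W_X}w$ with $w$ satisfying (2). As velocities are bounded and $w$ takes values in $[-1,1]$, equation (2) shows that $w\to g_F$ as $h\to0$. Therefore, for every menu $N$,
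$$\Delta\preceq\Theta\quad\Longrightarrow\quad\langle\Delta,O_Ng_F\rangle\le\langle\Theta,O_Ng_F\rangle.\tag{4}$$

**Lemma 5.5.** *(a) Let $N$ be a menu, $\Phi\in\mathrm{Meas}(N)$, and $K\subseteq\mathrm{Meas}(N)$ nonempty, compact and convex. If $\langle\Phi,g_F\rangle\le\max_{\Psi\in K}\langle\Psi,g_F\rangle$ for all $F\in V^N$, then $\Phi\,\overline\lhd\,\Psi$ for some $\Psi\in K$.*

*(b) If $\Delta\preceq\Theta$, then $\Delta\le_\lhd\Theta$.*

*Proof.* Let $\widetilde K$ consist of the families $\Xi=(\Xi_m)_{m\in N}$ of measures such that $\Xi_m$ is supported on moves similar to $m$, and $\sum_m\Xi_m\in K$. It is compact and convex. Put
$$\beta(\Xi,F)=\sum_{m\in N}\langle\mathrm{tg}(\Xi_m),f_m\rangle-\sum_{m\in N}\Phi(m)\langle\mathrm{tg}(m),f_m\rangle .$$
For fixed $F$, the maximum of the first sum over $\widetilde K$ is $\max_{\Psi\in K}\langle\Psi,g_F\rangle$. The second sum is at most $\langle\Phi,g_F\rangle$. So $\max_\Xi\beta(\Xi,F)\ge0$ for every $F$. By (F3), a single $\Xi$ satisfies $\beta(\Xi,F)\ge0$ for all $F$. Setting all but one of the $f_m$ to $0$ gives
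$$\Phi(m)\,\mathrm{tg}(m)\preceq\mathrm{tg}(\Xi_m)\qquad\text{for all }m\in N .$$
If $\Phi(m)=0$, then $\Xi_m$ counts as surplus when $\sigma=+1$; when $\sigma=-1$, the constant value $-1$ forces $\Xi_m=0$. If $\Phi(m)>0$, put $\Psi_m=\Xi_m/\Phi(m)$, so that $\mathrm{tg}(m)\preceq\mathrm{tg}(\Psi_m)$. If $m$ is a state, this says that $\Psi_m$ matches $m$. This proves (a) for the menu $S$.

For (b), the constant value $\sigma$ gives $\sigma|\Delta|\le\sigma|\Theta|$. By (4), $\langle\Delta,g_F\rangle\le\langle\Delta,O_Sg_F\rangle\le\langle\Theta,O_Sg_F\rangle$ for all $F\in V^S$. Now apply (a) to the menu $S$ and $K=\mathrm{Out}_S(\Theta)$.

Finally, (b) shows that $\Psi_m$ also matches $m$ when $m$ is a transition. This proves (a) for all menus. ∎

**Proposition 5.6.** *The relation $\lhd$ is a tangent $\sigma$-simulation, and $\Delta\preceq\Theta$ implies $\Delta\le_\lhd\Theta$.*

*Proof.* The second statement is Lemma 5.5(b). The relation $\lhd$ is closed, and the constant value $\sigma$ yields (S1). Let $s\lhd\Theta$.

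For (S2), let $\Phi\in\mathrm{Out}_N(s)$. By (4), $\langle\Phi,g_F\rangle\le O_Ng_F(s)\le\langle\Theta,O_Ng_F\rangle$ for all $F$. Apply Lemma 5.5(a) with $K=\mathrm{Out}_N(\Theta)$.

For (S3), let $s\in S_X$, $\Theta\in\mathrm{Meas}(S_X)$ and $U\in\mathrm{Vel}_X(s)$. Fix velocities $U_q$ for all $q\in S_X$, with $U_s=U$. Let $\Phi_h\in K_h(s)$ solve (3) for this choice. Given $F\in V^{W_X}$, let $w$ be the function that Lemma 5.2(b) associates with $T_{F,h}$. On $S_X$ it is the value of that test. So by Lemma 5.3
$$\langle\Phi_h,g_F\rangle\le w(s)\le\langle\Theta,w\rangle=\max_{\Psi\in K_h(\Theta)}\langle\Psi,g_F\rangle .$$
Lemma 5.5(a) provides a $\Psi_h\in K_h(\Theta)$ with $\Phi_h\,\overline\lhd\,\Psi_h$. By (3),
$$\frac{\Phi_h-s}{h}=\sum_q\Phi_h(q)\,U_q,\qquad\frac{\Psi_h-\Theta}{h}=\sum_q\Psi_h(q)\,U'_{q,h}$$
for certain $U'_{q,h}\in\mathrm{Vel}_X(q)$. The right-hand sides are bounded, so $\Phi_h\to s$ and $\Psi_h\to\Theta$ as $h\to0$. Hence the first quotient tends to $U$. Along a sequence $h_n\to0$ on which all $U'_{q,h_n}$ converge, the second tends to an element of $\mathrm{Vel}_X(\Theta)$. ∎

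### The role of divergence

Call the automaton *convergent* if all outcomes of all states have mass $1$.

**Corollary 5.7.** *In a convergent automaton, $\Delta\sqsubseteq_{\rm may}\Theta$ iff $\Theta\sqsubseteq_{\rm must}\Delta$, and the simulations of Theorem 5.1 can be chosen to relate states to distributions only.*

*Proof.* Fix $\sigma$, and restrict $\lhd$ to distributions. All velocities now have mass $0$. So, starting from distributions, the measures $\Phi$ and $\Psi$ related by $\overline\lhd$ in the two proofs above all have mass $1$. In Definition 4.3 each $\Psi_m$ satisfies $\sigma\le\sigma|\Psi_m|$. Hence each $\Psi_m$ has mass $1$, and there is no surplus. The restricted relation thus meets Definitions 4.3 and 4.4 for both signs. Apply Proposition 5.4 with the opposite sign. ∎

In discrete time a similar duality is obtained by allowing negative rewards [DGHM11]. Here the time-out supplies it. The following example shows the use of measures of mass above $1$ when there is divergence.

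**Example 5.8.** Let $p=(1).b.a\,\square\,(1).\Omega$, and $q=(2).q'$ with $q'=b.(\frac12a+\frac12\mathbf 0)$. The pairs $(p,q)$, $(b.a,2q')$, $(a,a)$ and $(\mathbf 0,\mathbf 0)$ form a tangent $(+1)$-simulation, so $p\sqsubseteq_{\rm may}q$. Half of the mass leaving $p$ diverges, which frees twice as much mass of $q$ to answer $b.a$.

### Why tangents are needed

One might hope to replace (S3) by the exact condition $(s+hU)\,\overline R\,(\Theta+hU')$ for one fixed $h>0$. This amounts to a discrete-time simulation after uniformising at rate $1/h$. The next example shows that no $h$ will do. Its use of a double zero is familiar from the theory of phase-type distributions [OC90].

**Example 5.9.** Let $c=\tau.a\,\square\,\tau.b$ and $(\pi_0,\pi_1,\pi_2,\pi_3)=(\frac34,0,1,\frac12)$. The states $s,r_0,\dots,r_3$ have no transitions, and have rates
$$\rho_s=\tfrac12a+\tfrac12b,\qquad\rho_{r_i}=r_{i+1}+\pi_i\,c+(1-\pi_i)\,b,\qquad\text{where }r_4=r_3 .$$
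Let $G$ be the generator with $r_iG=r_{i+1}-r_i$. Put $\Theta_x=r_0e^{xG}$ and $\Theta_\infty=r_3$. With $\pi(\Theta)=\sum_i\Theta(r_i)\pi_i$ one computes
$$\pi(\Theta_x)=\tfrac12+\tfrac14e^{-x}(x-1)^2\ \ge\ \tfrac12 .$$
Given $X$, let $m_a$ be the transition of the state $a$ if that action is in $X$, and the state $a$ itself otherwise. Define $m_b$ likewise, and put $\mu=\frac12m_a+\frac12m_b$. The only velocity of $s$ is $\mu-s$. The velocities of a distribution $\Theta$ on the $r_i$ are
$$\Theta G-\Theta+y\,m_a+(1-y)\,m_b\qquad\text{with }0\le y\le\pi(\Theta).$$
Relate $s$ to all $\Theta_x$ with $x\in[0,\infty]$, and relate $a$, $b$ and $\mathbf 0$ to themselves. Clause (S3) holds with $y=\frac12$, as witnessed by $(1-h)s+h\mu$ and $(1-h)\Theta_{x+h}+h\mu$ for $h\to0$. The other clauses are immediate. So $s\sqsubseteq_{\rm may}r_0$.

Now suppose a $(+1)$-simulation $R$ with $s\le_R r_0$ met the exact condition for some $h$, and take $X=\{a,b\}$. Comparing masses gives $s\,R\,r_0$, and nonnegativity forces $h\le\frac12$. Put $k=h/(1-h)$. Again by comparing masses, if $s\,R\,\Theta$ for a distribution $\Theta$ on the $r_i$, then $y=\frac12\le\pi(\Theta)$ and $s\,R\,\Theta(I+kG)$. Hence $\pi(r_0(I+kG)^n)\ge\frac12$ for all $n$, strictly for $n=0$. But
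$$\Theta_1=\sum_{n\ge0}\frac{e^{-1/k}}{k^n\,n!}\;r_0(I+kG)^n ,$$
so $\pi(\Theta_1)>\frac12$. This contradicts $\pi(\Theta_1)=\frac12$.

## 6. Congruence properties

**Theorem 6.1.** *Both $\sqsubseteq_{\rm may}$ and $\sqsubseteq_{\rm must}$ are precongruences for $\|_B$ and $\tau_I$.*

*Proof.* Given a test $T$ and a one-operator context $\mathcal C$, it suffices to find a test $T'$ such that the experiment of $\mathcal C[\Delta]$ with $T$ is isomorphic to that of $\Delta$ with $T'$, for both processes $\Delta$ under comparison.

For $\tau_I$, delete the $I$-labelled transitions of $T$. Then give each state a loop for each action of $I$ occurring in those processes.

For parallel composition with a process $\Gamma$, the states of $T'$ are pairs $(r,t)$ of states of $\Gamma$ and $T$, successful iff $t$ is. Rates and $\tau$-transitions are interleaved. A joint $a$-transition of $r$ and $t$ is labelled $a$ if $a\in B$, and $\tau$ otherwise. For $a\notin B$, each $a$-transition of $t$ is moreover kept with label $a$, leaving $r$ unchanged. ∎

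## 7. The coarsest precongruence respecting deadlines

Let $\max^d$ and $\min^d$ be the extremal probabilities of success by time $d\ge0$. For these, a scheduler can profit from knowing the time.

**Theorem 7.1.** *$\Delta\sqsubseteq_{\rm may}\Theta$ iff $\max^d(\Delta,T)\le\max^d(\Theta,T)$ for all $T$ and $d$. The same holds for $\sqsubseteq_{\rm must}$ and $\min^d$.*

*Proof.* Write $\mathrm{opt}$ for $\max$ or $\min$.

"If": Nonzero total rates in an experiment are bounded away from $0$. So the probability that $n$ steps are completed, but later than $d$, tends to $0$ as $d\to\infty$, uniformly in the scheduler. By (F1), $\mathrm{opt}^d\to\mathrm{opt}$.

"Only if": Fix $T$, $d$ and $\delta>0$, and let $\Lambda$ bound the total rates in both experiments. A run that first succeeds during $(d,d+\delta]$ completes a delay in that interval. Hence $\mathrm{opt}^{d+\delta}\le\mathrm{opt}^d+\delta\Lambda$.

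Let $T_n$ be $T$ interleaved with a clock of $n$ consecutive delays of rate $n/(d+\delta/2)$. On expiry the clock replaces the test by $\mathbf 0$. The probability $\eta_n$ that it expires outside $[d,d+\delta]$ tends to $0$. A scheduler for $T$ serves for $T_n$ by ignoring the clock. Conversely, the clock is independent of the rest, so a scheduler for $T_n$ is a scheduler for $T$ once the ticks of the clock are fixed. Thus, for both processes,
$$\mathrm{opt}^d(\cdot,T)-\eta_n\ \le\ \mathrm{opt}(\cdot,T_n)\ \le\ \mathrm{opt}^{d+\delta}(\cdot,T)+\eta_n .$$
It follows that $\mathrm{opt}^d(\Delta,T)\le\mathrm{opt}^d(\Theta,T)+\delta\Lambda+2\eta_n$. Let $n\to\infty$ and then $\delta\to0$. ∎

### Full abstraction w.r.t. safety before a deadline

A process satisfies $\mathit{safety}(b,d,p)$ if, when all its actions are urgent like $\tau$, it performs $b$ by time $d$ with probability at most $p$ under every scheduler. This is a quantitative version of the canonical safety property used in [vG21].

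**Corollary 7.2.** *The converse of $\sqsubseteq_{\rm may}$ is the coarsest precongruence for $\|_B$ and $\tau_I$ that preserves all properties $\mathit{safety}(b,d,p)$.*

*Proof.* It is a precongruence by Theorem 6.1. It preserves these properties by Theorem 7.1, applied to the test that succeeds after $b$ and loops on all other actions of the two processes.

If $\Delta\not\sqsubseteq_{\rm may}\Theta$, then $\max^d(\Delta,T)>p:=\max^d(\Theta,T)$ for some $T$ and $d$. Let $B$ be the set of actions occurring in $\Delta$, $\Theta$ or $T$, and take $b\notin B$. Obtain $T'$ by replacing each successful state of $T$ with $b.\mathbf 0$. Then $\tau_B(\Theta\,\|_B\,T')$ satisfies $\mathit{safety}(b,d,p)$, and $\tau_B(\Delta\,\|_B\,T')$ does not. ∎

### Markov chains

A *Markov chain* is an automaton all of whose transitions are visible self-loops, which act as state labels. Its generator is given by $Gf(q)=\langle\rho_q,f\rangle-|\rho_q|f(q)$. A *lumping* is a partition of $S$ such that states in one block have the same labels, and $G$ preserves the functions that are constant on blocks.

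**Proposition 7.3.** *Two processes in a Markov chain are may equivalent iff, for some lumping, they give the same mass to each block.*

*Proof.* Passing to the quotient by a lumping preserves the success probabilities of all experiments, which gives "if".

For "only if", take $\sigma=+1$. The test $\tau.T\,\square\,\tau.T'$ shows that $V$ is closed under pointwise maxima. As $V$ is convex and contains $0$, so that the cone it generates is convex and closed under maxima, the identity
$$\max(f-f',\,g-g')=\max(f+g',\,g+f')-(f'+g')$$
shows that its linear span $H$ is closed under maxima too. Since $H$ contains the constants, it consists of exactly the functions constant on the blocks of some partition. The test $\tau.\mathbf 0\,\square\,a.\omega$ puts the indicator of the label $a$ in $H$. By (2), the test $(1).T$ has value $(I-G)^{-1}v_T$. So the finite-dimensional space $H$ is invariant under $(I-G)^{-1}$, and hence under $G$. The partition is therefore a lumping, and may equivalent processes agree on $H$. ∎

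**Example 7.4.** In Example 3.2, the pairs $(p_0,q_0)$, $(p_1,\frac12q_0+\frac12q_1)$ and $(z,z)$ form a tangent $(+1)$-simulation. Indeed, the linear map they define commutes with the generator; it is an intertwining in the sense of [RP81]. So $p_0\sqsubseteq_{\rm may}q_0$.

In any lumping, $z$ forms a block by itself because of its label. So does $p_1$, the only state with rate $1$ into $z$. Since $p_0$ has rate $2$ into $p_1$ and $q_0$ has rate $0$, no lumping identifies $p_0$ and $q_0$. By Proposition 7.3, $q_0\not\sqsubseteq_{\rm may}p_0$.

## 8. Conclusion

Reading delays as time-outs leads to a characterisation of both testing preorders on all finite Markov automata. The time-out tests of [vG21] expose refusals and, as their duration shrinks, velocities. Matching velocities tangentially is necessary and sufficient, whereas matching them exactly at a fixed step size is too strong. The same preorders govern time-bounded reachability in every context.

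The theorem provides a complete proof method, but no decision procedure is claimed. It covers interactive Markov chains as processes, with tests that may toss a coin in zero time; tests restricted to interactive Markov chains are not treated. It also assumes schedulers that see the whole state of an experiment, as does the discrete-time theory. These variations, and infinite state spaces, are left for future work.

## Appendix A. Proofs of the properties of test values

*Proof of Lemma 5.2.* Split each run at the first step of the test. From there on the scheduler can continue optimally. A run in which the test never takes a step pays $0$, as $t$ is not successful.

(a) No time passes while the test is in $t$. The scheduler performs a resolution of the process, which ends when the test takes a $\tau$-transition or synchronises. The possible final moves are those in $Z_X$, and $g$ is the best continuation payoff of each. So $v_t=O_{Z_X}g$.

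(b) The scheduler must continue until the process synchronises or reaches $S_X$, unless it diverges. The possible final moves are those in $W_X$, with continuation payoff $w$. So $v_t=O_{W_X}w$. In $q\in S_X$ the delays of the test and the process race, which gives
$$(1/h+|\rho_q|)\,w(q)=g(q)/h+\langle\rho_q,v_t\rangle=g(q)/h+\max_{\Psi\in\mathrm{Out}_{W_X}(\rho_q)}\langle\Psi,w\rangle .$$
Subtracting $|\rho_q|\,w(q)$ and multiplying by $h$ yields (2). ∎

*Proof of Lemma 5.3.* Write $U_q=\Psi_q-|\rho_q|\,q$, with $\Psi_q$ a measure of mass at most $|\rho_q|$. Put $y(q)=(1+h|\rho_q|)\Psi(q)$. On $S_X$, equation (3) reads $y=\Theta+yP$, where
$$P(q,q')=\frac{h\,\Psi_q(q')}{1+h|\rho_q|}.$$
This matrix is nonnegative with row sums below $1$, so $y=\sum_n\Theta P^n$ is a nonnegative solution. On $E_X$, equation (3) then defines nonnegative entries of $\Psi$.

Since $|U_q|\le0$, every solution has mass at most $|\Theta|$. So $K_h(\Theta)$ is bounded. It is closed because each $\mathrm{Vel}_X(q)$ is compact. It is convex because $\lambda\,\mathrm{Vel}_X(q)+\lambda'\,\mathrm{Vel}_X(q)=(\lambda+\lambda')\,\mathrm{Vel}_X(q)$ for $\lambda,\lambda'\ge0$.

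Finally, if $\Psi$ solves (3), then by (2)
$$\langle\Psi,g\rangle=\langle\Psi,w\rangle-h\sum_{q\in S_X}\Psi(q)\,D_Xw(q)=\langle\Theta,w\rangle-h\sum_{q\in S_X}\Psi(q)\big(D_Xw(q)-\langle U_q,w\rangle\big).$$
This is at most $\langle\Theta,w\rangle$, with equality when each $U_q$ attains $D_Xw(q)$. ∎
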